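\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\NE{\mathrm{NE}}
\newcommand\NW{\mathrm{NW}}
\newcommand\SE{\mathrm{SE}}
\newcommand\SW{\mathrm{SW}}
\newcommand\R{\mathbb{R}}
\newcommand\li[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{The Chen--Chv\'atal conjecture in the $L_1$-plane\\ and for non-degenerate sets in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that a metric space with $n\ge2$ points has a line containing all its points or has at least $n$ lines, where lines are defined by betweenness.

We prove the conjecture for all finite sets in the plane with the $L_1$ or the $L_\infty$ metric. The bound $n$ is optimal. The earlier bounds were $n/37$, by Kantor and Patk\'os, and $\lceil n/2\rceil$, by Kantor.

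We also prove the conjecture for non-degenerate sets in every normed space. This covers, for every $d$, the subsets of $\R^d$ with the $L_1$ metric in which no two points share a coordinate.
\end{abstract}

\section{Lines defined by betweenness}

In the Euclidean plane, $n$ points that do not all lie on one line span at least $n$ lines. This is a special case of a theorem of de Bruijn and Erd\H{o}s~\cite{dBE}, and the statement makes sense in any metric space $(X,\rho)$. A point $b$ is \emph{between} $a$ and $c$ if
\[
\rho(a,b)+\rho(b,c)=\rho(a,c),
\]
and three distinct points are \emph{collinear} if one of them is between the other two. For $a\neq b$, the \emph{line} $\li ab$ consists of $a$, $b$ and all points collinear with them. A line equal to $X$ is \emph{universal}. The following conjecture is due to Chen and Chv\'atal~\cite{CC}.

\begin{center}
\emph{Every metric space with $n\ge 2$ points has a universal line\\ or at least $n$ distinct lines.}
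\end{center}

Kantor and Patk\'os~\cite{KP} studied finite subsets of the plane with the $L_1$ metric $|x_1-x_2|+|y_1-y_2|$. They proved the conjecture for \emph{non-degenerate} sets, in which no two points share a coordinate, and obtained $n/37$ lines for arbitrary sets without a universal line. Kantor~\cite{K} raised this to $\lceil n/2\rceil$, which is the best previous bound that we know of. Our first result settles the problem.

\begin{theorem}\label{thm:plane}
Every set of $n\ge2$ points in the plane with the $L_1$ metric has a universal line or at least $n$ distinct lines.
\end{theorem}

The bound is attained for every $n\ge3$: as noted in~\cite{KP}, a set such as $\{(1,1),\dots,(n-1,n-1),(0,n)\}$ has exactly $n$ lines, none of them universal. The map $(x,y)\mapsto(\frac{x+y}2,\frac{x-y}2)$ is an isometry from the $L_\infty$-plane to the $L_1$-plane, so we also get the following.

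\begin{corollary}
Every set of $n\ge2$ points in the plane with the $L_\infty$ metric has a universal line or at least $n$ distinct lines.
\end{corollary}

Our second result extends the non-degenerate theorem of~\cite{KP} to all dimensions and all norms. Call a subset $X$ of a real normed space \emph{non-degenerate} if for all distinct $a,b\in X$ there is only one linear functional $f$ of norm $1$ with $f(b-a)=\|b-a\|$. For the $L_1$ norm on $\R^d$, this says that no two points agree in any coordinate. For the $L_\infty$ norm, it says that $\max_i|a_i-b_i|$ is always attained at a single index. In a smooth normed space every set is non-degenerate.

\begin{theorem}\label{thm:normed}
Every non-degenerate set of $n\ge2$ points in a real normed space has a universal line or at least $n$ distinct lines.
\end{theorem}

We deduce this from a statement about partial orders.

\begin{theorem}\label{thm:orders}
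Let $\le_1,\dots,\le_k$ be partial orders on a set $X$ of $n\ge2$ points such that any two distinct points are comparable in exactly one of them. If distinct points $a,b$ are comparable in $\le_i$, let their line be the set of points comparable in $\le_i$ with both $a$ and $b$. Then some line equals $X$, or there are at least $n$ distinct lines.
\end{theorem}

When each order is a single chain together with isolated points, this is the inequality of de Bruijn and Erd\H{o}s for linear spaces. When all orders but one have only a single comparable pair, it is the lower bound $n$ for posets, proved by Aboulker, Lagarde, Malec, Methuku and Tompkins~\cite{ALMMT}.

The conjecture itself remains open, and we do not settle it for degenerate sets in the $L_1$ metric in dimension $d\ge3$. Many partial results are surveyed by Chv\'atal~\cite{Ch}. Among those known for spaces without a universal line are the following:
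\begin{itemize}
\item there are $\Omega(\sqrt n)$ lines (Aboulker, Chen, Huzhang, Kapadia and Supko~\cite{ACHKS}), and in fact $\Omega(n^{2/3})$ lines (Huang~\cite{H});
\item there are $\Omega(n)$ lines if the number of distinct distances is bounded~\cite{ACHKS};
\item there are at least $n$ lines in graphs of diameter three (Matamala and Villarroel-Sep\'ulveda~\cite{MV}).
\end{itemize}

Theorem~\ref{thm:plane} is proved in Sections~\ref{sec:base}--\ref{sec:last}. We fix a base point $o$, assign distinct lines to the other $n-1$ points, and then find one more line. The use of the coordinatewise order comes from~\cite{KP}, and extremal choices of defining pairs are central in~\cite{K}. Sections~\ref{sec:form} and~\ref{sec:normed} are independent of the planar argument and prove Theorems~\ref{thm:normed} and~\ref{thm:orders}. They use quadratic forms in the manner of Graham and Pollak~\cite{GP} and of the standard algebraic proof of the de Bruijn--Erd\H{o}s inequality.

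\section{A base point and its classes}\label{sec:base}

Until the end of Section~\ref{sec:last}, $X$ is a set of $n\ge 2$ points in the $L_1$-plane with no universal line, and ``point'' means a point of $X$.

The coordinates of $a$ are $x(a)$ and $y(a)$. We write $\NE(a)$, $\NW(a)$, $\SW(a)$, $\SE(a)$ for the sets of points in the four \emph{open} quadrants with apex $a$, and put
\[
I(a)=\NE(a)\cup\SW(a),\qquad D(a)=\NW(a)\cup\SE(a).
\]
As in~\cite{KP}, a pair $a,b$ is \emph{increasing} if $b\in I(a)$, \emph{decreasing} if $b\in D(a)$, and otherwise \emph{horizontal} or \emph{vertical}. We write $a\le b$ if $x(a)\le x(b)$ and $y(a)\le y(b)$. Thus $a$ and $b$ are incomparable exactly when $b\in D(a)$.

It is convenient to work with the complements $C(a,b)=X\setminus\li ab$, all of which are nonempty. A point is between $a$ and $b$ exactly when it lies in the closed axis-parallel box that they span. Hence $C(a,b)$ is
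\begin{itemize}
\item $D(a)\cup D(b)$ for an increasing pair;
\item $I(a)\cup I(b)$ for a decreasing pair;
\item the set of $v$ with $x(v)$ strictly between $x(a)$ and $x(b)$ and with $y(v)\ne y(a)$, for a horizontal pair;
\item the set of $v$ with $y(v)$ strictly between $y(a)$ and $y(b)$ and with $x(v)\ne x(a)$, for a vertical pair.
\end{itemize}

The two parts of the next proposition appear in~\cite{K} and~\cite{KP}, respectively.

\begin{proposition}\label{prop:same}
\textup{(i)} If an increasing pair and a decreasing pair determine the same line, they are the diagonals of an axis-parallel rectangle.

\textup{(ii)} If two vertical pairs in different columns determine the same line, they have the same two $y$-coordinates.
\end{proposition}

\begin{proof}
(i) Let $a$ belong to the increasing pair and $c$ to the decreasing pair. Then $c\notin D(a)$ and $a\notin I(c)$, so $a$ and $c$ share a coordinate. This holds for all four choices of $a$ and $c$, which gives the rectangle.

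(ii) The open $y$-intervals of the two pairs intersect, since the common complement is nonempty. If they are different, a point of one pair has its $y$-coordinate inside the interval of the other pair, and so is not on the line of that pair.
\end{proof}

Consider the smallest axis-parallel box containing $X$. It has positive width and height, and no two of its opposite corners both belong to $X$; otherwise there would be a universal line. So some side of the box has neither endpoint in $X$. After a symmetry of the plane, we may assume that it is the left side. Let $o$ be the lowest point of $X$ on this side, and take $o$ as the origin. Then $X\setminus\{o\}$ is the disjoint union of
\begin{gather*}
P=\NE(o),\qquad Q=\SE(o),\\
U=\{v\in X: x(v)=0,\ y(v)>0\},\qquad E=\{v\in X: x(v)>0,\ y(v)=0\}.
\end{gather*}
Fix a lowest point $g$ and a highest point $h$ of $X$. By the choice of the side, $g\in Q$, $h\in P$, and $h$ is higher than every point of $U$.

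Write $C(p)=C(o,p)$. We have
\begin{equation}\label{eq:C}
C(p)=\begin{cases}
Q\cup D(p) & \text{if } p\in P,\\
P\cup I(p) & \text{if } p\in Q,\\
\{v\in P: y(v)<y(p)\} & \text{if } p\in U,\\
\{v\in P\cup Q: x(v)<x(p)\} & \text{if } p\in E.
\end{cases}
\end{equation}
Partition $X\setminus\{o\}$ into \emph{classes} by putting $p$ and $q$ together when $C(p)=C(q)$. The lines $\li op$, one for each class, are the \emph{class lines}.

\begin{lemma}\label{lem:classes}
Every class is of one of the following kinds:
\begin{itemize}
\item a single point of $U\cup E$;
\item a pair $\{u,e\}$ with $u\in U$ and $e\in E$, which we call a \emph{couple};
\item a chain under $\le$ that meets $P$, lies in $P\cup E$, and has at most one point in $E$;
\item the mirror image in the $x$-axis of the previous kind, with $Q$ in place of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
If $u,u'\in U$ and $u$ is lower, then $C(u')\setminus C(u)$ contains the nonempty set $C(u,u')$. So a class has at most one point in $U$, and likewise at most one in $E$. For $u\in U$ the set $C(u)$ contains neither $g$ nor $h$, while for $p\in P\cup Q$ the set $C(p)$ contains one of them. So a class that meets $U$ avoids $P\cup Q$. If $p\in P$ and $q\in Q$, then $q\in C(p)\setminus C(q)$, so no class meets both $P$ and $Q$. Finally, if $q\in P$ and $C(p)=C(q)$, then $p\notin D(q)$, so $p$ and $q$ are comparable. Classes meeting $Q$ are treated symmetrically.
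\end{proof}

Order each class that meets $P\cup Q$ by distance from $o$. Each point $p$ of such a class, except the last, has a \emph{successor} $p^+\in P\cup Q$, the next point of its class. A point $p$ with a successor is called
\begin{itemize}
\item \emph{exceptional} if $p\in E$, $p^+\in P$ and $U\neq\emptyset$;
\item \emph{upper} if $p^+\in P$ and $p$ is not exceptional;
\item \emph{lower} if $p^+\in Q$.
\end{itemize}

\begin{lemma}\label{lem:twin}
If $p$ is upper and $q=p^+$, then
\[
C(p)=Q\cup D(p)=Q\cup D(q)\qquad\text{and}\qquad D(q)\subseteq D(p).
\]
If $p$ is lower, the same holds with $P$ and $I$ in place of $Q$ and $D$.
\end{lemma}

\begin{proof}
Let $p$ be upper. We have $C(p)=C(q)=Q\cup D(q)$. If $p\in P$, then $C(p)=Q\cup D(p)$ by~\eqref{eq:C}. If $p\in E$, then $U=\emptyset$, so $D(p)\setminus Q=\NW(p)=C(p)\setminus Q$, and the same equality follows. It remains to consider $v\in D(q)\cap Q$. Such a point has $x(v)>x(q)\ge x(p)$ and $y(v)<0\le y(p)$, so $v\in D(p)$. The proof for lower points is symmetric, because no point lies directly below $o$.
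\end{proof}

By this lemma, the arguments below for upper points apply to lower points after reflection in the $x$-axis. The one place where the position of $U$ matters is treated explicitly in Lemma~\ref{lem:blocked}.

\section{Lines through the base point}\label{sec:through}

We now begin to assign lines to the points of $X\setminus\{o\}$. Each class line goes to one point of its class: to the only point of a singleton, to the point in $U$ of a couple, and to the last point otherwise. We still need lines for the points of $E$ in couples and for the exceptional, upper and lower points.

If $\{u,e\}$ is a couple, we assign to $e$ the \emph{couple line} $\li ue$.

\begin{lemma}\label{lem:couple}
Every couple line contains $o$, $g$ and $U$, and misses $h$. The couple lines are distinct from each other and from the class lines.
\end{lemma}

\begin{proof}
Since $C(e)=C(u)\subseteq P$, the set $\SW(e)$ is empty. So $C(u,e)=\NE(u)\cup\NE(e)$. This is a subset of $P$ that contains $h$, which proves the first statement. It is also disjoint from the nonempty set $C(u)=C(e)$, so $C(u)\subseteq\li ue$.

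The line $\li op$ misses $g$ if $p\in P$, and contains $h$ if $p\in U$. If $p\in Q\cup E$, it misses a point of $C(u)$: for $p\in Q$ we have $C(u)\subseteq P\subseteq C(p)$, and for $p\in E$ the nonempty sets $C(p)$ and $C(e)$ are nested. So $\li ue$ is not a class line.

Let $\{u',e'\}$ be another couple, with $u'$ above $u$. A point of $C(u,u')$ belongs to $\NE(u)$ and to $C(u')$. Hence it lies on $\li{u'}{e'}$ but not on $\li ue$.
\end{proof}

To an exceptional point $e$ we assign the \emph{exceptional line} $\li e{e^+}$.

\begin{lemma}\label{lem:exc}
Every exceptional line contains $o$ and $g$, and misses the nonempty set $U$. The exceptional lines are distinct from each other, from the class lines and from the couple lines.
\end{lemma}

\begin{proof}
Let $q=e^+$, and let $u$ be the lowest point of $U$. Since $u\notin C(e)=C(q)$, we have $y(u)\le y(q)$.

We first show that $x(e)<x(q)$. There is a point $v\in C(u)$ with $x(v)\neq x(e)$. Indeed, if $v_0\in C(u)$ lies directly above $e$, then any point of $C(e,v_0)$ will do; it is not in $U$, being lower than $u$. If $x(v)<x(e)$, then $v\in C(e)$, whereas $v\le q$ and $v\in P$ give $v\notin C(q)$. So $x(v)>x(e)$, and $v\notin C(e)=C(q)$. Thus $v$ is comparable with $q$. As $y(v)<y(q)$, we get $x(q)\ge x(v)>x(e)$.

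The pair $e,q$ is therefore increasing. Since $Q\subseteq C(q)=C(e)$, all points of $Q$ are strictly to the left of $e$. Consequently $D(e)=U\cup(C(e)\setminus Q)$ and $D(q)=C(e)\setminus Q$, so
\[
C(e,q)=U\cup(C(e)\setminus Q).
\]
This proves the first statement. It also shows that the line determines $C(e)$, and hence $e$. The line $\li op$ misses $g$ if $p\in P$. All other class lines, and all couple lines, contain $U$.
\end{proof}

Call an upper point $p$ \emph{blocked} if some point lies directly above it, that is, has the same $x$-coordinate and a larger $y$-coordinate. Call a lower point blocked if some point lies directly below it. To a blocked point $p$ we assign the line $\li pw$, where $w$ is the nearest such point.

\begin{lemma}\label{lem:blocked}
The lines of blocked points contain $o$. They are distinct from each other and from all lines assigned earlier.
\end{lemma}

\begin{proof}
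Let $p$ be upper and blocked, and let $q=p^+$. Since $w\notin D(p)$, Lemma~\ref{lem:twin} shows that $w$ is comparable with $q$. If $q\le w$, then $q$ lies directly above $p$, so $q=w$. Thus $w\le q$ in any case, and Lemma~\ref{lem:twin} gives
\begin{equation}\label{eq:below}
\text{no point } v\notin Q \text{ with } v\le w \text{ belongs to } D(p).
\end{equation}
A point of $C(p,w)$ to the left of $p$ would contradict~\eqref{eq:below}. So $C(p,w)\subseteq\NE(p)\subseteq P$. In the same way, the line of a lower blocked point has its complement in $Q$.

In particular, all these lines contain $o$ and $U$. Being determined by vertical pairs, they also contain $g$ and $h$. This separates them from the couple lines, the exceptional lines and the lines $\li o{p'}$ with $p'\in P\cup Q$.

Suppose that $C(p,w)=C(e)$ with $e\in E$, and take $v$ in this set. Then $x(w)=x(p)<x(v)<x(e)$, so $w\in C(e)$, which is impossible. The lower case is symmetric.

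It remains to compare these lines with each other and with the lines $\li ou$, $u\in U$. The line of a lower blocked point has its complement in $Q$, while the lines of upper blocked points and the lines $\li ou$ have their complements in $P$. So, using symmetry, we need only compare the line of an upper blocked point with another such line or with $\li ou$.

Two upper blocked points in the same column give pairs with disjoint open $y$-intervals, and hence different lines. Otherwise the two vertical pairs are in different columns, and we may call the right one $p,w$. If the lines coincide, then by Proposition~\ref{prop:same}(ii) the top point $v$ of the left pair has $y(v)=y(w)$. Then $v\in\NW(p)$, $v\le w$ and $v\notin Q$, contradicting~\eqref{eq:below}.
\end{proof}

\section{Lines that miss the base point}\label{sec:miss}

The upper and lower points that are not blocked will be called \emph{free}. They are the only points of $X\setminus\{o\}$ still without a line.

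Let $p$ be a free upper point and $q=p^+$. The pair $p,q$ is not vertical, and Lemma~\ref{lem:twin} gives the following.
\begin{itemize}
\item If the pair is increasing, then $C(p,q)=D(p)$.
\item If the pair is horizontal, then $C(p,q)\subseteq\SE(p)\cap\SW(q)$. Indeed, a point of $C(p,q)$ higher than $p$ would lie in $D(q)\setminus D(p)$.
\end{itemize}
Choose a highest point $z(p)$ of $C(p,q)$, and assign to $p$ the line
\[
\lambda(p)=\li p{z(p)}.
\]
In both cases $z(p)\in D(p)\subseteq C(p)$. So the pair $p,z(p)$ is decreasing, and neither $o,p,z(p)$ nor $p,q,z(p)$ is a collinear triple. For a free lower point we proceed symmetrically, taking a lowest point of $C(p,p^+)$; the defining pair is then increasing. For every free point,
\begin{equation}\label{eq:sep}
p\in\lambda(p),\qquad p^+\notin\lambda(p),\qquad o\notin\lambda(p).
\end{equation}

\begin{lemma}\label{lem:type}
If $p$ is a free upper point, no increasing pair determines $\lambda(p)$. If $p$ is a free lower point, no decreasing pair determines $\lambda(p)$.
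\end{lemma}

\begin{proof}
Let $p$ be upper, and suppose that $\lambda(p)=\li ab$ for an increasing pair $a\le b$. By Proposition~\ref{prop:same}(i), $p$ is a corner of the rectangle spanned by $a$ and $b$, so $a\le p\le b$. Then $a\le p^+$. Also $b\notin D(p)$, so $b\notin D(p^+)$ by Lemma~\ref{lem:twin}. Thus $p^+\in\li ab$, contradicting~\eqref{eq:sep}.
\end{proof}

\begin{lemma}\label{lem:free}
The lines $\lambda(p)$ of the free points are distinct.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:type} and symmetry, it suffices to consider two free upper points $p\ne p'$. Suppose that $\lambda(p)=\lambda(p')=L$, and put $q=p^+$, $z=z(p)$ and $z'=z(p')$. Then
\[
X\setminus L=I(p)\cup I(z)=I(p')\cup I(z').
\]
The pair $p,p'$ is not increasing, because $p'\in L$. It is not vertical, because both points are free. So we may assume that $x(p)<x(p')$ and $y(p)\ge y(p')$.

We claim that
\begin{equation}\label{eq:key}
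\text{no point } v\ge p \text{ belongs to } \NW(p')\setminus L .
\end{equation}
Such a point is not in $I(p')$, so it is in $I(z')$. This rules out $z'\in\SE(p')$, and so $z'\in\NW(p')$. Hence $p'$ and its successor form an increasing pair, and $z'$ is a highest point of $D(p')$. It follows that $y(v)\le y(z')$, and so $v\in\SW(z')$. But then $p\in\SW(z')$, contradicting $p\in L$. This proves~\eqref{eq:key}.

Suppose first that $y(p)>y(p')$. Then $p'\in D(p)\setminus Q$, so $p'\in D(q)$ by Lemma~\ref{lem:twin}. As $y(q)\ge y(p)>y(p')$, we have $q\in\NW(p')$. Since $q\ge p$ and $q\notin L$, this contradicts~\eqref{eq:key}.

Now let $y(p)=y(p')$. Nothing lies directly above $p$, so a point $v\ge p$ of $\NW(p')$ would belong to $\NE(p)$, and thus would not be on $L$. By~\eqref{eq:key},
\begin{equation}\label{eq:key2}
\text{no point } v\ge p \text{ belongs to } \NW(p').
\end{equation}
In particular, the nonempty set $C(p,p')$ lies in $\SE(p)$. If $p$ were in $E$, its points would be in $Q\setminus C(p)$, contrary to Lemma~\ref{lem:twin}. So $p,p'\in P$.

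Since $p'\notin D(p)$, the point $p'$ is comparable with $q$. If $q\le p'$, then the pair $p,q$ is horizontal and $z\in\SW(q)\subseteq\SW(p')$, contradicting $z\in L$. Therefore $p<p'<q$.

We finish by showing that $C(p')=C(p)$, which contradicts the definition of the successor $q$. Both sets contain $Q$, so let $v\notin Q$. If $v\in D(p)$, then $v$ is incomparable with both $p$ and $q$, and hence with $p'$. Conversely, suppose that $v\in D(p')\setminus D(p)$. Then $v$ is comparable with $p$, and $v\le p$ would imply $v\le p'$. So $v\ge p$, and as $v\in D(p')$ and $y(v)\ge y(p')$, we get $v\in\NW(p')$. This contradicts~\eqref{eq:key2}.
\end{proof}

\section{Arbitrary planar sets: the last line}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Every point of $X\setminus\{o\}$ has received a line. Those of Section~\ref{sec:through} contain $o$ and are distinct by Lemmas~\ref{lem:couple}--\ref{lem:blocked}. Those of Section~\ref{sec:miss} miss $o$ and are distinct by Lemma~\ref{lem:free}. This gives $n-1$ lines, and it suffices to find a line that misses $o$ and is not of the form $\lambda(p)$.

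Suppose that the bottom right corner of the bounding box is not in $X$, and let $r$ be a rightmost point. The pair $g,r$ is increasing, and
\[
C(g,r)=\NW(g)\cup\NW(r).
\]
This set contains $o$. By Lemma~\ref{lem:type}, $\li gr$ is not the line of a free upper point. If $p$ is lower, then $x(p)\le x(p^+)$ and $y(p)\ge y(p^+)$, so $p^+\in C(g,r)$ implies $p\in C(g,r)$. By~\eqref{eq:sep}, $\li gr$ is not the line of a free lower point either.

If the top right corner is not in $X$, the symmetric argument applies to $\li hr$.

Finally, suppose that both right corners are in $X$. Their line consists of the points on the top, bottom and right sides of the box, so it misses $o$. An upper point on this line is on the top or the right side, and its successor is on the same side. The corresponding statement holds for lower points. By~\eqref{eq:sep}, this line is not of the form $\lambda(p)$.
\end{proof}

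\section{The quadratic form of a partial order}\label{sec:form}

In this section $(V,\le)$ is an arbitrary finite poset in which every element is comparable with some other element. For $a<b$, let $L(a,b)$ be the set of elements comparable with both $a$ and $b$; it includes $a$ and $b$. Let $m$ be the number of distinct sets $L(a,b)$. We will show that the form
\[
\Phi(w)=\sum_{a\in V}w_a^2+2\sum_{a<b}w_aw_b\qquad(w\in\R^V)
\]
has at most $m$ positive eigenvalues.

Recall that $c$ is a \emph{lower cover} of $b$, and $b$ an \emph{upper cover} of $c$, if $c<b$ and no element lies strictly between them. A pair $c<b$ is \emph{good} if one of the following holds:
\begin{itemize}
\item[(a)] $c$ is a lower cover of $b$, and $b$ has another lower cover;
\item[(b)] $b$ is maximal, and $c$ is its only lower cover;
\item[(c)] $b$ is maximal, and $c$ is maximal among the elements that lie below at least two lower covers of $b$.
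\end{itemize}

\begin{lemma}\label{lem:good}
Distinct good pairs give distinct sets $L(c,b)$.
\end{lemma}

\begin{proof}
First consider a pair $c<b$ of type (c), and let $y_1,y_2>c$ be distinct lower covers of $b$. Both belong to $L(c,b)$. An element $v<b$ comparable with both $y_1$ and $y_2$ must be below both, since $v\ge y_1$ would force $v=y_1$, and similarly for $y_2$. By the choice of $c$,
\begin{equation}\label{eq:typec}
\text{no $v$ with $c<v<b$ is comparable with all elements of $L(c,b)$.}
\end{equation}
This is also true for types (a) and (b), where there is no such $v$ at all.

Now let $c<b$ be good, and suppose that $L(c',b')=L(c,b)$ with $c'<b'$. We show that $c'\le c$. The element $c'$ is comparable with all elements of $L(c,b)$, including $c$ and $b$. If $c'>c$, then~\eqref{eq:typec} gives $c'\ge b$. In types (b) and (c) this is impossible, because $b$ is maximal and $c'<b'$. In type (a), another lower cover of $b$ would belong to $L(c',b')$, although it is incomparable with $c$.

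If both pairs are good, symmetry gives $c=c'$. Each of $b,b'$ is comparable with all elements of $L(c,b)=L(c,b')$, so they are comparable with each other, and~\eqref{eq:typec} excludes both $b'<b$ and $b<b'$.
\end{proof}

\begin{lemma}\label{lem:form}
There is a subspace $W\subseteq\R^V$ of codimension at most $m$ on which $\Phi\le0$.
\end{lemma}

\begin{proof}
Put $s_a=\sum_{c\le a}w_c$ and $t_a=\sum_{c<a}w_c$. Then
\begin{equation}\label{eq:squares}
\Phi(w)=\sum_{a\in V}s_a^2-\sum_{a\in V}t_a^2 .
\end{equation}
Call $c$ \emph{absorbed} if it is the only lower cover of some element $b$. In that case $s_c=t_b$.

Let $A$ be the set of maximal elements $a$ such that no lower cover of $a$ is absorbed and no element lies below two lower covers of $a$. Every $a\in A$ has at least two lower covers, and
\begin{equation}\label{eq:A}
t_a=\sum_{c\text{ a lower cover of }a}s_c .
\end{equation}
Let $B$ be the bipartite graph whose vertices are the elements of $A$ and their lower covers, with each $a\in A$ joined to its lower covers. No vertex of $B$ is absorbed. In each component of $B$, choose a spanning tree and a \emph{root} that is not in $A$. Let $R$ be the set of elements of $V$ that are neither absorbed nor roots, and put
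\[
W=\{w\in\R^V: s_v=0\text{ for all }v\in R\}.
\]

We first check that $\Phi\le0$ on $W$. For an absorbed $v$, choose an element $b(v)$ whose only lower cover is $v$. For a root $v$, choose a neighbor $b(v)$ of $v$ in $B$. All other lower covers of this neighbor are in $R$, so by~\eqref{eq:A} we have $s_v=t_{b(v)}$ on $W$ in this case too. The map $v\mapsto b(v)$ is injective: the image of an absorbed element has that element as its only lower cover, and the images of the roots have several lower covers and lie in different components of $B$. Thus on $W$ every nonzero term $s_v^2$ of~\eqref{eq:squares} cancels against its own term $t_{b(v)}^2$.

It remains to prove that $|R|\le m$. By Lemma~\ref{lem:good}, it is enough to assign distinct good pairs to the elements $v\in R$.
\begin{itemize}
\item If $v$ is a vertex of $B$, take the first edge of the path from $v$ to the root in the spanning tree. This pair has type (a).
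\item If $v$ is not in $B$ and is not maximal, take $v$ and any upper cover of $v$. This pair has type (a), because $v$ is not absorbed.
\item If $v$ is not in $B$ and is maximal, then $v\notin A$. If $v$ has an absorbed lower cover $c$, take $c<v$, which has type (a) or (b). Otherwise take a pair $c<v$ of type (c).
\end{itemize}
Within each group the pairs are distinct. The larger element of a pair belongs to $A$ in the first group, and does not in the other two. In the second group the smaller element is a non-absorbed lower cover of the larger one, and in the third group it is not. So all the pairs are distinct.
\end{proof}

\section{Non-degenerate sets in any dimension}\label{sec:normed}

We obtain Theorem~\ref{thm:orders} by adding up the forms of the individual orders.

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Assume that no line equals $X$. Let $V_i$ be the set of points comparable in $\le_i$ with some other point. Let $m_i$ be the number of distinct lines of pairs comparable in $\le_i$, and let $\Phi_i$ be the form of the poset $(V_i,\le_i)$, viewed as a form on $\R^X$.

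Suppose that a pair $a,b$ comparable in $\le_i$ and a pair $c,d$ comparable in $\le_j$ have the same line, where we may assume $c\ne a$. Then $a$ and $c$ are comparable in both orders, so $i=j$. Hence the total number of lines is $\sum_i m_i$.

Let $\kappa(a)\ge1$ be the number of sets $V_i$ containing $a$. If two points had $\kappa=1$, both would be comparable with all points in the same order, and their line would be $X$. So $\kappa(a)\ge2$ for all but at most one point $a$. Every pair is comparable in exactly one order, and therefore
\[
\sum_i\Phi_i(w)=\Bigl(\sum_{a\in X}w_a\Bigr)^2+\sum_{a\in X}(\kappa(a)-1)\,w_a^2 .
\]
This form is positive definite. Indeed, if it vanishes at $w$, then all but at most one of the coordinates of $w$ are zero, and so is their sum.

By Lemma~\ref{lem:form}, each $\Phi_i$ is nonpositive on a subspace $W_i\subseteq\R^X$ of codimension at most $m_i$. It follows that $\bigcap_iW_i=\{0\}$, and so $n\le\sum_i m_i$.
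\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normed}]
Let $X$ be the given set. For a linear functional $f$ of norm $1$, write $a\le_f b$ if $f(b-a)=\|b-a\|$. If $a\le_f b\le_f c$, then
\[
\|c-a\|\ge f(c-a)=\|b-a\|+\|c-b\|\ge\|c-a\|.
\]
Thus $a\le_f c$, and $b$ is between $a$ and $c$. In particular, $\le_f$ is a partial order on $X$, and $\le_{-f}$ is its reverse.

Conversely, let $b$ be between $a$ and $c$, where $a\neq c$. By the Hahn--Banach theorem there is an $f$ with $a\le_f c$. Then $f(b-a)+f(c-b)=\|b-a\|+\|c-b\|$, which forces $a\le_f b\le_f c$. So three points are collinear exactly when they form a chain in some $\le_f$.

Keep one order for each pair $\{f,-f\}$, and discard the orders in which no two distinct points of $X$ are comparable. Since $X$ is non-degenerate, any two distinct points are comparable in exactly one of the finitely many remaining orders. The metric lines of $X$ are therefore the lines of Theorem~\ref{thm:orders}, and that theorem applies.
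\end{proof}

\begin{remark}
Every finite metric space embeds isometrically in $\R^d$ with the $L_\infty$ metric for some $d$. So Theorem~\ref{thm:normed} without the non-degeneracy hypothesis would be the full Chen--Chv\'atal conjecture. For a degenerate set, a pair of points can be comparable in several of the orders $\le_f$, and the proof above breaks down. Theorem~\ref{thm:plane} shows that the hypothesis can nevertheless be dropped in the $L_1$- and $L_\infty$-planes.
\end{remark}

\end{document}
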